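\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{que}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title{Minimal Cantor systems are slow: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Boro\'nski, Kupka and Oprocha that any minimal Cantor system, invertible or not, is conjugate to a map of a subset of $\R$ with derivative zero at each point. A variant of the proof makes this map H\"older continuous with every exponent below $1$.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{Cantor system} we mean a continuous map $T$, not necessarily invertible, of a Cantor set $C$ into itself. It is \emph{minimal} if the forward orbit of each point is dense. This note is about the following question.

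\begin{que}\label{q}
Given a minimal Cantor system, can one place its phase space in the real line so that the map has derivative zero at all points?
\end{que}

Boro\'nski, Kupka and Oprocha \cite{BKO} proved that one can. Our aim is to give a simpler proof of their theorem.

\begin{thm}\label{main}
For each minimal Cantor system $(C,T)$ there is an embedding $\pi\colon C\to\R$ such that $f=\pi\circ T\circ\pi^{-1}\colon \pi(C)\to\pi(C)$ satisfies $f'\equiv 0$.
\end{thm}

Our embedding is the series
\begin{equation}\label{eq:pi}
\pi(x)=\sum_{n=1}^\infty 3^{-n^2}\,\mathbf 1_{A_n}(x),
\end{equation}
where $A_1,A_2,\ldots$ is an explicit list of clopen sets. The list is ordered so that each nonempty set comes immediately after its own preimage, from which a marker set has been removed. On the digits $\mathbf 1_{A_n}(x)$ the map $T$ then acts essentially as the shift to the right, and with the weights $3^{-n^2}$ this shift has derivative zero.

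The first case of Question~\ref{q} to be settled was the dyadic odometer, by Ciesielski and Jasi\'nski \cite{CJ}. A simplified treatment of that example, with the embedding written as a series, is due to Ciesielski \cite{Cie} (see also \cite{CS}). All odometers and some further systems were handled in \cite{Edrei}. The proof of Theorem~\ref{main} in \cite{BKO} starts from the Gambaudo--Martens representation \cite{GM} of the system as an inverse limit of graphs. It orders the vertices of each graph and builds two families of nested intervals, with lengths depending on the sizes of the graphs. Later Gangloff and Oprocha \cite{GO} showed that a Cantor system has such an embedding exactly when all its finite orbits are attracting. Their proof uses graph covers and Krieger markers, and we do not reprove this more general result.

One idea below is taken from these papers, and in particular from \cite{BKO}: distances should shrink along an orbit until it reaches a marker, and each point should be marked at only finitely many scales. What is new is that we order individual clopen sets instead of the cells of refining partitions. This removes the representation theorem, the graphs and the inductive choice of intervals, and the weights no longer depend on the system. The only dynamical fact used is that a nonempty open set is visited by all orbits within a bounded time.

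As noted in \cite{BKO}, Jarn\'{\i}k's theorem \cite{Jar} extends $f$ to a differentiable interval map. It is asked there (Question 1.4 of the arXiv version) whether this map can be H\"older continuous for some exponent in $(0,1)$. A longer list of the same kind gives all these exponents at once.

\begin{thm}\label{holder}
Each minimal Cantor system is conjugate to $F|_X$, where $F\colon[0,1]\to[0,1]$ is differentiable, $X$ is an invariant Cantor set, $F'|_X\equiv0$, and $F$ is $\alpha$-H\"older continuous for every $0<\alpha<1$.
\end{thm}

H\"older examples with vanishing derivative, and a H\"older preserving version of Jarn\'{\i}k's theorem, were obtained by Ciesielski and Swaczyna \cite{CSw}. We do not know of an earlier proof of Theorem~\ref{holder} for arbitrary minimal systems.

The proof of Theorem~\ref{main} consists of Lemma~\ref{lem} and Section~\ref{sec:main}. Section~\ref{sec:holder} is needed only for Theorem~\ref{holder}.

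\section{Preliminaries}

All Cantor sets are homeomorphic, so we take $C=\{0,1\}^{\N}$, where $\N=\{1,2,\ldots\}$. The derivative of a map $f$ at a point $u$ of a perfect set $X\subset\R$ is the limit of $(f(v)-f(u))/(v-u)$ as $v\to u$ in $X$.

A set \emph{separates} two points if it contains exactly one of them. Let $A_1,A_2,\ldots$ be clopen subsets of $C$, possibly empty or repeated, such that any two distinct points are separated by one of them. We write $n(x,y)$ for the least $n$ such that $A_n$ separates $x$ and $y$, and we put $n(x,x)=\infty$.

\begin{lem}\label{lem}
Formula \eqref{eq:pi} defines an embedding $\pi\colon C\to[0,1]$, and
\begin{equation}\label{eq:dist}
\tfrac12\, 3^{-n(x,y)^2}\le|\pi(x)-\pi(y)|\le\tfrac32\, 3^{-n(x,y)^2}.
\end{equation}
Moreover, $f=\pi\circ T\circ\pi^{-1}$ has derivative zero everywhere, provided that
\begin{equation}\label{eq:shift}
n(Tx,Ty)>n(x,y)\quad\text{for each $x$ and all $y\ne x$ close enough to $x$.}
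\end{equation}
\end{lem}

\begin{proof}
Let $x\neq y$ and $n=n(x,y)$. In the series for $\pi(x)-\pi(y)$ the first nonzero term is $\pm3^{-n^2}$. The later terms contribute at most $\sum_{i\ge1}3^{-n^2-i}=\frac12 3^{-n^2}$ in absolute value. This gives \eqref{eq:dist}, so $\pi$ is injective. It is continuous by uniform convergence, and hence an embedding by compactness. If $n(Tx,Ty)\ge n+1$, then \eqref{eq:dist} gives
$$
\frac{|\pi(Tx)-\pi(Ty)|}{|\pi(x)-\pi(y)|}\le 3\cdot3^{\,n^2-(n+1)^2}=9^{-n}.
$$
Since the sets $A_1,A_2,\ldots$ are clopen, $n(x,y)\to\infty$ as $y\to x$. Thus \eqref{eq:shift} implies $f'(\pi(x))=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
Let $B_j=\{x\in C: x_j=1\}$. Put $U_1=C$, and for $j\ge2$ let $U_j$ be the set of sequences whose first $1$ is in position $j-1$. The markers $U_j$ are nonempty and clopen, and
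\begin{enumerate}[(i)]
\item each point belongs to only finitely many $U_j$;
\item membership in $U_j$ depends only on the first $j-1$ coordinates.
\end{enumerate}
Define clopen sets by
\begin{equation}\label{eq:rec}
E_{j,0}=B_j,\qquad E_{j,k+1}=T^{-1}(E_{j,k})\setminus U_j .
\end{equation}
If $x\in E_{j,k}$, then none of $x,Tx,\ldots,T^{k-1}x$ lies in $U_j$. By minimality the open sets $T^{-i}(U_j)$, $i\ge0$, cover $C$, and by compactness finitely many of them do. Hence $E_{j,k_j}=\emptyset$ for some $k_j$. Let $A_1,A_2,\ldots$ be the list
$$
\underbrace{E_{1,k_1},\ldots,E_{1,1},E_{1,0}}_{\text{block }1},\ \
\underbrace{E_{2,k_2},\ldots,E_{2,1},E_{2,0}}_{\text{block }2},\ \ \ldots
$$
It contains every $B_j$, so it separates points. By Lemma~\ref{lem} it remains to check \eqref{eq:shift}.

Fix $x$. By (i) there is $J$ such that $x\notin U_j$ for all $j>J$. Let $y\ne x$ be so close to $x$ that no set in the first $J$ blocks separates $Tx$ and $Ty$. We may assume that $Tx\ne Ty$. Let $E_{j,k}$ be the first term of the list that separates $Tx$ and $Ty$. Then $j>J$, so $x\notin U_j$. Also $k<k_j$, because $E_{j,k}\ne\emptyset$. There are two cases.
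\begin{itemize}
\item If $y\notin U_j$, then by \eqref{eq:rec} the preceding term $E_{j,k+1}$ separates $x$ and $y$.
\item If $y\in U_j$, then by (ii) some $B_i$ with $i<j$ separates $x$ and $y$, and $B_i$ lies in an earlier block.
\end{itemize}
In both cases $n(x,y)<n(Tx,Ty)$, as required.
\end{proof}

\section{Proof of Theorem \ref{holder}}\label{sec:holder}

\begin{proof}[Proof of Theorem \ref{holder}]
We change the list so that the blocks grow slowly and the preimages of the sets in each block are determined by the next block. Keep $B_j$ and $U_j$ as above. Let $m(j)$ be the largest $m\le j$ such that $C=\bigcup_{0\le l<j}T^{-l}(U_m)$, and put $W_j=U_{m(j)}$. The value $m=1$ always qualifies, and any fixed $m$ qualifies for all large $j$. So $m(j)\to\infty$, and the sets $W_j$ also satisfy (i) and (ii).

For $1\le i\le j$ and $0\le a\le j^2$ form the chain $E_j,\ldots,E_1,E_0$, where
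$$
E_0=T^{-a}(B_i),\qquad E_{k+1}=T^{-1}(E_k)\setminus W_j.
$$
Its first term $E_j$ is empty by the choice of $W_j$. Together these chains have $j(j^2+1)(j+1)\le4j^4$ terms. Let block $j$ consist of all of them, one after another, followed by enough empty sets to make its length $4j^4$. Then block $j$ ends at position $N_j=4(1^4+\dots+j^4)$. Put $N_0=0$, and define $\pi$, $f$ and $X=\pi(C)$ from this list.

Block $j$ contains $B_j$, and each nonempty term $E$ of block $j$ is immediately preceded by $T^{-1}(E)\setminus W_j$. Therefore the two cases of Section~\ref{sec:main}, with $W_j$ in place of $U_j$, give \eqref{eq:shift}, and $f'\equiv0$.

Next we show that $f$ is $\alpha$-H\"older for any given $0<\alpha<1$. Suppose that the first term separating $Tx$ and $Ty$ lies in block $j$, so that $n(Tx,Ty)>N_{j-1}$. Membership of a point $z$ in that term depends only on the first $j$ coordinates of $z,Tz,\ldots,T^{j^2+j}z$. Hence $x$ and $y$ are separated by some $T^{-a}(B_i)$ with $i\le j$ and $a\le j^2+j+1\le(j+1)^2$. This set occurs in block $j+1$, so $n(x,y)\le N_{j+1}$. By \eqref{eq:dist},
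$$
\frac{|\pi(Tx)-\pi(Ty)|}{|\pi(x)-\pi(y)|^\alpha}\le 3^{\,1+\alpha N_{j+1}^2-N_{j-1}^2}.
$$
Since $N_{j+1}/N_{j-1}\to1$, the right-hand side is bounded in $j$, say by $H$.

It remains to extend $f$ to $[0,1]$. One can appeal to \cite{CSw}, but for derivative zero the usual cubic interpolation is enough. Let $s(t)=3t^2-2t^3$. Put $F=f$ on $X$, let $F$ be constant on $[0,\min X]$ and on $[\max X,1]$, and on each bounded gap $(p,q)$ of $X$ put
$$
F\bigl(p+t(q-p)\bigr)=(1-s(t))f(p)+s(t)f(q),\qquad 0<t<1.
$$
Then $F$ maps $[0,1]$ into itself and is differentiable off $X$. As $0\le s'\le\frac32$ on $[0,1]$, for $v,w\in[p,q]$ we have
$$
|F(v)-F(w)|\le\tfrac32H(q-p)^{\alpha-1}|v-w|\le\tfrac32H|v-w|^\alpha .
$$
If an interval $[v,w]$ meets $X$, we split it at its first and last points in $X$. It follows that $F$ is $\alpha$-H\"older on $[0,1]$ with constant $4H$.

Finally, let $u\in X$. If $u=\max X$ or $u$ is the left endpoint of a gap, then the right derivative of $F$ at $u$ is zero, by constancy or because $s'(0)=0$. Otherwise, given $\delta>0$, choose $u'\in X$ with $u'>u$ such that $|f(w)-f(u)|\le\delta(w-u)$ for all $w\in X\cap[u,u']$. A point $v\in[u,u']\setminus X$ has the form $p+t(q-p)$ for a gap $(p,q)\subset[u,u']$. Since $s(t)\le3t$,
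$$
|F(v)-F(u)|\le\delta\bigl(p-u+s(t)(q-p)\bigr)\le3\delta(v-u).
$$
So the right derivative is again zero. The left derivative is treated in the same way, because $s(1-t)=1-s(t)$. Thus $F'|_X\equiv0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Edrei} J. P. Boro\'nski, J. Kupka and P. Oprocha, \emph{Edrei's conjecture revisited}, Ann. Henri Poincar\'e \textbf{19} (2018), 267--281.

\bibitem{BKO} J. P. Boro\'nski, J. Kupka and P. Oprocha, \emph{All minimal Cantor systems are slow}, Bull. Lond. Math. Soc. \textbf{51} (2019); arXiv:1902.10641.

\bibitem{Cie} K. C. Ciesielski, \emph{Monsters in calculus}, Amer. Math. Monthly \textbf{125} (2018), 739--744.

\bibitem{CJ} K. C. Ciesielski and J. Jasi\'nski, \emph{An auto-homeomorphism of a Cantor set with derivative zero everywhere}, J. Math. Anal. Appl. \textbf{434} (2016), 1267--1280.

\bibitem{CS} K. C. Ciesielski and J. B. Seoane-Sep\'ulveda, \emph{Differentiability versus continuity: restriction and extension theorems and monstrous examples}, Bull. Amer. Math. Soc. \textbf{56} (2019), 211--260.

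\bibitem{CSw} K. C. Ciesielski and J. Swaczyna, \emph{Hausdorff dimension of extremely slow minimal dynamical systems and H\"older preserving differentiable extensions}, Bull. Belg. Math. Soc. Simon Stevin \textbf{32} (2025), 286--301.

\bibitem{GM} J.-M. Gambaudo and M. Martens, \emph{Algebraic topology for minimal Cantor sets}, Ann. Henri Poincar\'e \textbf{7} (2006), 423--446.

\bibitem{GO} S. Gangloff and P. Oprocha, \emph{A Cantor dynamical system is slow if and only if all its finite orbits are attracting}, arXiv:2105.07995.

\bibitem{Jar} V. Jarn\'{\i}k, \emph{Sur l'extension du domaine de d\'efinition des fonctions d'une variable, qui laisse intacte la d\'erivabilit\'e de la fonction}, Bull. Internat. Acad. Sci. Boh\^eme (1923), 1--5.

\end{thebibliography}

\end{document}
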